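\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notrem}[theorem]{Notation and Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\Gt}{\widetilde{\mathcal G}}
\newcommand{\Gcc}{\widetilde{\mathcal G}_{\mathrm{c-c}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
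\newcommand{\fgt}{\widetilde{\mathfrak g}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ee}{\varepsilon}
\newcommand{\inv}{^{\langle -1\rangle}}

\title[The normalizer of the group of multiplicative functions]
{The normalizer of the group of multiplicative functions on
non-crossing partitions, and cumulants of products of free
random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Celestino, Ebrahimi-Fard, Nica, Perales and Witzman found a
1-parameter group of semi-multiplicative functions on non-crossing
partitions which normalizes the group $\cG$ of multiplicative
functions. They deduced that $t$-Boolean cumulants describe products
of free random variables by the same formula as free cumulants do.

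We determine the whole normalizer $\cN$ of $\cG$. Its elements of
cumulant-to-cumulant type form a copy $\cU$ of the group of all formal
diffeomorphisms tangent to the identity, and $\cN$ is the semidirect
product of the centralizer of $\cG$ with $\cU$. The Lie algebra of
$\cN$ has an explicit basis built from pairs of plane forests, and its
dimension in degree $d$ is the Catalan number $\Cat_{d+1}$. As an
application we find all the weights on non-crossing partitions whose
cumulants obey the product formula of free cumulants. They form a
family with infinitely many parameters, in which the $t$-Boolean
cumulants correspond to geometric sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The groups $\cG\subseteq\Gt$, and a 1-parameter group
which normalizes $\cG$.}
$\ $

\noindent
Let $NC(n)$ be the lattice of non-crossing partitions of
$\{1,\dots,n\}$, with minimum $0_n$, maximum $1_n$ and Kreweras
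complementation $\Kr$. Complex functions on the pairs $\pi\le\sigma$
in these lattices form an algebra under the convolution
\[
(g*g')(\pi,\sigma)=\sum_{\pi\le\rho\le\sigma}g(\pi,\rho)\,g'(\rho,\sigma).
\]
We abbreviate $g(\pi):=g(\pi,1_n)$. Celestino, Ebrahimi-Fard, Nica,
Perales and Witzman \cite{CENPW} introduced the group $\Gt$ of
unitized \emph{semi-multiplicative} functions. These are the $g$ with
\[
g(1_n)=1 \quad\text{and}\quad g(\pi,\sigma)=\prod_{W\in\sigma}g(\pi_W),
\]
where $\pi_W\in NC(|W|)$ is the restriction of $\pi$ to $W$,
relabeled. The values $g(\pi)$ with $\pi\ne1_n$ can be prescribed
arbitrarily.

Two subgroups of $\Gt$ concern us. Let $\bD$ be the group, under
composition, of complex formal series
$\alpha(w)=\sum_{n\ge1}\alpha_nw^n$ with $\alpha_1=1$. The first
subgroup is the abelian group of unitized \emph{multiplicative}
functions of Speicher \cite{Sp},
\[
\cG=\{f_\alpha\mid\alpha\in\bD\},\qquad
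f_\alpha(\pi)=\prod_{W\in\Kr(\pi)}\alpha_{|W|}.
\]
Call $\pi\in NC(n)$ \emph{irreducible} if $1$ and $n$ share a block,
and \emph{reducible} otherwise. The second subgroup is $\Gcc$, which
consists of the $g\in\Gt$ with $g(\pi)=0$ for all reducible $\pi$.
Such a $g$ is said to be of \emph{cumulant-to-cumulant type}.

Our starting point is Theorem 10.1 of \cite{CENPW}. It says that, for
real $q$, the function $u_q\in\Gcc$ with $u_q(\pi)=q^{|\pi|-1}$ on
irreducible partitions belongs to the normalizer $\cN$ of $\cG$ in
$\Gt$. The purpose of this paper is to find all the elements of $\cN$.

\subsection{From one parameter to the group of formal diffeomorphisms.}
$\ $

\noindent
For $\alpha\in\bD$ define $u_\alpha\in\Gcc$ by
\begin{equation}\label{eq:u}
u_\alpha(\pi)=\begin{cases}
\prod_{W\in\Kr(\pi)}\alpha_{|W|},&\text{if $\pi$ is irreducible,}\\
0,&\text{otherwise,}\end{cases}
\end{equation}
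and put $\cU=\{u_\alpha\mid\alpha\in\bD\}$. The function $u_q$ is the
case $\alpha(w)=w/(1-qw)$. We prove (Theorems \ref{thm:U} and
\ref{thm:N}) that
\[
u_\alpha*u_\beta=u_{\alpha\circ\beta}
\qquad\text{and}\qquad \cN\cap\Gcc=\cU .
\]
So the theorem of \cite{CENPW} holds for a whole copy of $\bD$, and it
holds for no other function of cumulant-to-cumulant type.

\subsection{The full normalizer.}
$\ $

\noindent
The normalizer is much larger than the group generated by $\cG$ and
$\cU$, because the centralizer $\cZ$ of $\cG$ in $\Gt$ is much larger
than $\cG$. We show (Theorems \ref{thm:Lie} and \ref{thm:N}) that
\[
\cN=\cZ\rtimes\cU ,
\]
and we give an explicit basis for the Lie algebra of $\cN$ in every
degree. Here a partition with $d+1$ blocks has degree $d$. The
dimension in degree $d$ is the Catalan number $\Cat_{d+1}$, so the
dimensions are
\[
2,\ 5,\ 14,\ 42,\ \dots
\]
Of these, $\cG$ and the $u_q$ account for $2,1,1,1,\dots$ We also list
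$\Cat_{d+1}$ partitions in each degree $d$ on which the values of an
element of $\cN$ can be chosen freely, and which together determine
that element.

\subsection{Multiplication of free random variables.}
$\ $

\noindent
Let $(\cA,\varphi)$ be a non-commutative probability space. Any
$h\in\Gt$ defines multilinear \emph{$h$-cumulants}
$\lambda_n:\cA^n\to\bC$ through
\begin{equation}\label{eq:cum}
\varphi(x_1\cdots x_n)=\sum_{\pi\in NC(n)}h(\pi)\,
\lambda_\pi(x_1,\dots,x_n),
\end{equation}
where $\lambda_\pi$ is the usual product over the blocks of $\pi$. Say
that $h$ \emph{satisfies the product formula} if
\begin{equation}\label{eq:prod}
\lambda_n(x_1y_1,\dots,x_ny_n)=\sum_{\pi\in NC(n)}
\lambda_\pi(x_1,\dots,x_n)\,\lambda_{\Kr(\pi)}(y_1,\dots,y_n)
\end{equation}
whenever $\{x_1,\dots,x_n\}$ is free from $\{y_1,\dots,y_n\}$, in any
$(\cA,\varphi)$. This is known for free cumulants
\cite[Theorem 14.4]{NS} and for Boolean cumulants
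\cite[Theorem 2$'$]{BN1}. For the $t$-Boolean cumulants arising from
\cite{BW}, it is proved in \cite[Section 11]{CENPW} when
$y_1=\dots=y_n$, and a route to the general case is outlined in
Remark 11.9 there.

Theorem \ref{thm:prod} gives the complete list: $h$ satisfies the
product formula if and only if it is one of the functions
\begin{equation}\label{eq:h}
h_\alpha(\pi)=\prod_{W\in\Kr(\pi),\ n\notin W}\alpha_{|W|}
\qquad(\pi\in NC(n)),
\end{equation}
with $\alpha\in\bD$. In words, two successive points of a block
contribute the factor $\alpha_{m+1}$ when exactly $m$ blocks are
nested directly between them. The $t$-Boolean cumulants are the case
$\alpha_{m+1}=t^m$. The theorem also lists the $h$ for which
\eqref{eq:prod} holds under the restriction $y_1=\dots=y_n$. That list
has $\Cat_{d+1}-1$ parameters in degree $d$, so the restricted formula
is strictly weaker. Finally, the choice $\alpha(w)=-\log(1-w)$ explains
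the observation of \cite[Remark 11.10]{CENPW} that monotone cumulants
satisfy the formula for $n\le4$ and fail it for $n=5$.

\subsection{Relations to earlier work.}
$\ $

\noindent
The $u_q$ are closely tied to the semigroup of
$\boxtimes$-homomorphisms of Belinschi and Nica \cite{BN2,BN3}. For
measures on the half-line or the circle, Arizmendi and Hasebe
\cite{AH} enlarged that semigroup to a family of homomorphisms which
act by composition on the $\Sigma$-transform. The idea of replacing
$w/(1-qw)$ by a general function is thus theirs, and the action of
$\cU$ on series in \emph{one} variable is a formal version of their
maps. Their argument uses the multiplicativity of the
$\Sigma$-transform, so it does not apply to tuples, for which
$\boxtimes$ is not commutative. Identities in $\Gt$, and the formula
\eqref{eq:prod}, are statements about tuples of all lengths.

The functional equations in Lemmas \ref{lem:fe} and \ref{lem:sub} are
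multi-variable forms of familiar identities for the $S$-transform and
for multiplicative subordination, cf.\ \cite{NS97,Bi}. We claim no
novelty for them. Another interpolation between free and Boolean
cumulants with infinitely many parameters comes from Yoshida's weight
\cite{Yo,JV}. That weight counts the points between successive
elements of a block, where \eqref{eq:h} counts directly nested blocks.
To our knowledge, the centralizer, the normalizer and the solutions of
\eqref{eq:prod} have not been determined before.

\subsection{Organization of the paper.}
$\ $

\noindent
After the background in Section 2, the paper has three parts.

$\bullet$ Sections 3 and 4 use power series in non-commuting variables
to construct elements of $\cN$.

$\bullet$ Section 5 contains the combinatorial argument showing that
there are no others. The description of $\cN$ is assembled in
Section 6.

$\bullet$ Section 7 treats products of free random variables.

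\section{Background and notation}

\subsection{Non-crossing partitions, on the line and on the circle.}

\begin{notation}
$1^o$ The \emph{degree} of $\pi$ is $|\pi|-1$, where $|\pi|$ is the
number of blocks. We write $\pi_1\diamond\pi_2$ for concatenation.
Every $\pi$ is uniquely a concatenation of irreducible partitions. It
is an \emph{interval partition} if each of these has one block.

$2^o$ Place $1,\dots,n$ on a circle. An \emph{arc} is a set of
cyclically consecutive points. A \emph{leaf} of $\pi$ is a block which
is an arc. A \emph{star} is a partition with at least two blocks, all
of them leaves. The reducible stars are exactly the interval
partitions with at least two blocks.
\end{notation}

\begin{remark}
We use the following elementary facts on Kreweras complements, for
which see \cite[Lectures 9 and 18]{NS}. View $\pi$ as the permutation
which cycles through each block in increasing order. Then $\Kr(\pi)$
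is the permutation $i\mapsto\pi^{-1}(i+1)$, with addition modulo $n$.
The map $\Kr$ is an anti-automorphism of $NC(n)$, and
$|\pi|+|\Kr(\pi)|=n+1$. Moreover:
\begin{itemize}
\item[(K1)] $\pi$ is irreducible if and only if $\{n\}\in\Kr(\pi)$. If
$\pi_1,\dots,\pi_m$ are irreducible, then
$\Kr(\pi_1\diamond\dots\diamond\pi_m)$ is obtained from
$\Kr(\pi_1)\diamond\dots\diamond\Kr(\pi_m)$ by joining the final
singletons of the $m$ factors into one block.
\item[(K2)] Cut $\{1,\dots,n\}$ into intervals $J_1,\dots,J_m$ which
begin at the points of the block of $\pi$ containing $1$. Then
$\Kr(\pi)=\Kr(\pi_{J_1})\diamond\dots\diamond\Kr(\pi_{J_m})$.
\item[(K3)] $\pi$ is a star if and only if $\Kr(\pi)$ has exactly one
block which is not a singleton. That block then has $|\pi|$ elements.
\end{itemize}
\end{remark}

\subsection{The Lie algebras of $\Gt$ and $\cG$.}

\begin{notrem}
For $\pi\le\sigma$, say that a block of $\sigma$ is \emph{split} by
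$\pi$ if it is not a block of $\pi$. Let $\fgt$ be the space of
functions $a$ such that
\[
a(\pi,\sigma)=\begin{cases}
a(\pi_W),&\text{if $\pi$ splits exactly one block $W$ of $\sigma$,}\\
0,&\text{otherwise.}\end{cases}
\]
Such an $a$ is specified by the arbitrary values $a(\pi)$ on
partitions of positive degree. Hence $\fgt=\prod_{d\ge1}\fgt_d$, where
$\fgt_d$ is identified with the space of functions on partitions of
degree $d$. Let $\ell_d\in\fgt_d$ be the indicator function of the
stars of degree $d$, and let $v_d\in\fgt_d$ be that of the irreducible
stars of degree $d$. Put $\fg=\prod_{d\ge1}\bC\ell_d$.

The space $\fgt$ is a graded Lie algebra for $[a,b]=a*b-b*a$, and the
convolution exponential gives bijections
\begin{equation}\label{eq:exp}
\exp:\fgt\to\Gt\qquad\text{and}\qquad\exp:\fg\to\cG .
\end{equation}
Indeed, for a graded connected Hopf algebra over $\bC$, the
exponential maps the Lie algebra of infinitesimal characters
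bijectively onto the group of characters \cite[Section II.4]{Ma}. By
\cite[Theorem 12.9]{CENPW}, $\Gt$ is the character group of such a
Hopf algebra. That algebra is polynomial in generators $X_\pi$ (with
$X_{1_n}=1$), and a functional $\chi$ on it corresponds to the function
$(\pi,\sigma)\mapsto\chi(\prod_{W\in\sigma}X_{\pi_W})$. Infinitesimal
characters then correspond to $\fgt$. By
\cite[Theorem 14.6 and Corollary 14.7]{CENPW}, $\cG$ is the character
group of the quotient $\bC[Y_2,Y_3,\dots]$ given by
$X_\pi\mapsto\prod_{W\in\Kr(\pi)}Y_{|W|}$, with $Y_1=1$. By (K3), the
infinitesimal characters of the quotient correspond to $\fg$.

Let $g\in\Gt\setminus\{e\}$, where $e$ is the unit, and let $d\ge1$ be
the least degree in which some $g(\pi)$ is non-zero. The restriction
of $g$ to partitions of degree $d$, viewed in $\fgt_d$, is the
\emph{leading term} of $g$. It equals the lowest component of $\log g$.
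\end{notrem}

\begin{lemma}\label{lem:Lie}
Put
\[
\fn_d=\{a\in\fgt_d\mid[a,\ell_m]\in\bC\ell_{d+m}\ \forall\,m\ge1\},
\qquad
\fz_d=\{a\in\fgt_d\mid[a,\ell_m]=0\ \forall\,m\ge1\}.
\]
Then $\cN=\exp\prod_d\fn_d$ and $\cZ=\exp\prod_d\fz_d$. Moreover,
every $g\in\Gt$ with $g^{-1}*\cG*g\subseteq\cG$ belongs to $\cN$.
\end{lemma}

\begin{proof}
Write $g=\exp a$. The map $x\mapsto g^{-1}*x*g$ commutes with $\exp$
and equals $e^{-\ad a}$ on $\fgt$. The operators $e^{\pm\ad a}$ are
power series in $\ad a$, and $\ad a$ is a power series in
$e^{-\ad a}-1$. These series are finite in each degree, since $\ad a$
raises degrees. So if one of $e^{-\ad a}$ and $\ad a$ maps $\fg$ into
itself, then all three operators do. Likewise, $e^{-\ad a}$ fixes
$\fg$ pointwise if and only if $\ad a$ vanishes on $\fg$. Now use
\eqref{eq:exp} and separate the homogeneous components of
$[a,\ell_m]$.
\end{proof}

\begin{lemma}\label{lem:bracket}
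Let $a\in\fgt_d$, let $m\ge1$, and let $\pi$ have degree $d+m$. Then
\begin{equation}\label{eq:bracket}
[a,\ell_m](\pi)=\sum_D a(\pi\setminus D)-\sum_S a(\pi/S).
\end{equation}
The first sum is over \emph{deletions}: sets $D$ of $m$ leaves whose
union is an arc, with $\pi\setminus D$ the restriction of $\pi$ to the
remaining points. The second is over \emph{mergers}: sets $S$ of $m+1$
blocks, with union $U$, such that $\pi_U$ is a star and the partition
$\pi/S$ obtained by making $U$ one block is non-crossing.
\end{lemma}

\begin{proof}
A term $a(\pi,\sigma)\ell_m(\sigma)$ of $(a*\ell_m)(\pi)$ requires
$\sigma$ to consist of $m+1$ arcs, exactly $m$ of which are blocks of
$\pi$. A term $\ell_m(\pi,\sigma)a(\sigma)$ of $(\ell_m*a)(\pi)$
requires $\sigma=\pi/S$ for a merger $S$.
\end{proof}

\subsection{The action of $\Gt$ on power series.}

\begin{notrem}\label{not:series}
$1^o$ Let $\cS$ be the space of series without constant term in
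non-commuting variables $z_1,\dots,z_k$, where $k\ge1$ is arbitrary.
For $R=\sum r(i_1,\dots,i_n)z_{i_1}\cdots z_{i_n}\in\cS$,
$\pi\in NC(n)$ and $g\in\Gt$, put
\[
R_\pi=\sum_{i_1,\dots,i_n}\ \prod_{V\in\pi}r\bigl((i_1,\dots,i_n)|V\bigr)\,
z_{i_1}\cdots z_{i_n},
\qquad R\cdot g=\sum_{n\ge1}\sum_{\pi\in NC(n)}g(\pi)R_\pi .
\]
This is the action of \cite[Proposition 6.5]{CENPW}, for multilinear
functionals on $\bC^k$. Thus $(R\cdot g)\cdot g'=R\cdot(g*g')$.

$2^o$ For a set $V$ of indices, let $z_V$ be the product of the $z_i$,
$i\in V$, in increasing order. Given $\pi\in NC(n)$, take $k=n$ and
$R=\sum_{V\in\pi}z_V$. The coefficient of $z_1\cdots z_n$ in
$\sum_\rho c(\rho)R_\rho$ is then $c(\pi)$. So a function $c$ on
partitions is determined by the maps
$R\mapsto\sum_\rho c(\rho)R_\rho$, as $k$ varies.

$3^o$ We write $R(A)$ for the result of substituting a tuple
$A=(A_1,\dots,A_k)\in\cS^k$ for $z=(z_1,\dots,z_k)$. For a series $c$,
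the tuples $(A_ic)_i$ and $(cA_i)_i$ are denoted $Ac$ and $cA$. For
any series $X$, with or without constant term, checking on monomials
gives
\begin{equation}\label{eq:slide}
X(cA)\,c=c\,X(Ac).
\end{equation}
Finally, the series $p_i^R$ and $q_i^R$ are defined by
$R=\sum_iz_ip_i^R=\sum_iq_i^Rz_i$.
\end{notrem}

\section{$\cU$ is a group, and it normalizes $\cG$}

\begin{notation}
For $\alpha\in\bD$ put $\widehat\alpha(w)=\alpha(w)/w$, and let
$\alpha\inv$ be the inverse of $\alpha$ under composition. Define
$b_\alpha\in\Gt$ by $b_\alpha(\pi)=\alpha_{|\pi|}$ for interval
partitions and $b_\alpha(\pi)=0$ otherwise. Clearly
$R\cdot b_\alpha=\alpha(R)$. For $f=f_\alpha$ put
$T_f(w)=w/\alpha\inv(w)$, the reciprocal of the $S$-transform. The map
$f\mapsto T_f$ is a bijection from $\cG$ onto $1+w\bC[[w]]$. We
reserve the letter $\omega$ for the series $w/(1-w)$.
\end{notation}

\begin{lemma}\label{lem:fe}
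Let $\alpha\in\bD$, $f\in\cG$ and $R\in\cS$.

$1^o$ The series $Y=R\cdot u_\alpha$ is the unique solution in $\cS$ of
\begin{equation}\label{eq:feu}
Y=\sum r(i_1,\dots,i_n)\,z_{i_1}\widehat\alpha(Y)z_{i_2}
\widehat\alpha(Y)\cdots\widehat\alpha(Y)z_{i_n}.
\end{equation}
This equation is equivalent to each of
$\alpha(Y)=R(z\,\widehat\alpha(Y))$ and
$\alpha(Y)=R(\widehat\alpha(Y)\,z)$.

$2^o$ One has $f_\alpha=u_\alpha*b_\alpha$ and
$h_\alpha=u_\alpha*b_\omega$.

$3^o$ The series $R'=R\cdot f$ is the unique solution in $\cS$ of
$R'=R(z\,T_f(R'))$. It also satisfies $R'=R(T_f(R')\,z)$.

\noindent
The coefficients of $R$ may be taken in any commutative unital
$\bC$-algebra.
\end{lemma}

\begin{proof}
$1^o$ An irreducible partition is built from the block containing $1$
by inserting, between each two successive points of that block, a
concatenation of $m\ge0$ irreducible partitions $\pi_1,\dots,\pi_m$.
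By (K2) and (K1), this insertion contributes the factor
$\alpha_{m+1}u_\alpha(\pi_1)\cdots u_\alpha(\pi_m)$ to the value of
$u_\alpha$. Summing over the insertions at one place gives
$\sum_m\alpha_{m+1}Y^m=\widehat\alpha(Y)$, which proves
\eqref{eq:feu}. The equation determines the coefficients of $Y$ by
induction on the length of monomials. Its other two forms come from
multiplying on the right or on the left by the invertible series
$\widehat\alpha(Y)$.

$2^o$ By (K1), for irreducible $\pi_1,\dots,\pi_m$ and
$\pi=\pi_1\diamond\dots\diamond\pi_m$ we have
$h_\alpha(\pi)=\prod_ju_\alpha(\pi_j)$ and
$f_\alpha(\pi)=\alpha_mh_\alpha(\pi)$. Hence
$R\cdot h_\alpha=\omega(Y)$ and $R\cdot f_\alpha=\alpha(Y)$.

$3^o$ For $f=f_\alpha$ we have $R'=\alpha(Y)$ and
$T_f(R')=\widehat\alpha(Y)$, so this restates $1^o$.
\end{proof}

\begin{theorem}\label{thm:U}
The map $\alpha\mapsto u_\alpha$ is an isomorphism of $\bD$ onto a
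subgroup $\cU$ of $\cN\cap\Gcc$. For $f\in\cG$, the conjugate
$f'=u_\alpha^{-1}*f*u_\alpha$ is the multiplicative function with
\begin{equation}\label{eq:conj}
T_{f'}=T_f\circ\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y=R\cdot u_\alpha$ and $Z=Y\cdot u_\beta$, so that
$Y(z\widehat\beta(Z))=\beta(Z)$. Substituting $z\widehat\beta(Z)$ for
$z$ in $\alpha(Y)=R(z\widehat\alpha(Y))$ gives
\[
\alpha(\beta(Z))=R\bigl(z\,\widehat\beta(Z)\,\widehat\alpha(\beta(Z))\bigr)
=R\bigl(z\,\widehat{\alpha\circ\beta}(Z)\bigr).
\]
Thus $Z=R\cdot u_{\alpha\circ\beta}$ for every $R$, and
$u_\alpha*u_\beta=u_{\alpha\circ\beta}$. The map is injective because
$u_\alpha$ has the value $\alpha_{d+1}$ on irreducible stars of degree
$d$.

Since $u_\alpha=f_\alpha*b_\alpha^{-1}$ and $\cG$ is abelian, we have
$f'=b_\alpha*f*b_\alpha^{-1}$. So $X=R\cdot f'$ satisfies
$\alpha(X)=\alpha(R)\cdot f$. By Lemma \ref{lem:fe}.3 this means that
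$\alpha(X)=\alpha\bigl(R(z\,T_f(\alpha(X)))\bigr)$, that is,
$X=R\bigl(z\,(T_f\circ\alpha)(X)\bigr)$. Hence $f'$ acts on every $R$
as the element of $\cG$ corresponding to $T_f\circ\alpha$ does, and is
equal to that element.
\end{proof}

\section{Functions indexed by pairs of forests, which commute with $\cG$}

\subsection{The functions $E_{F,G}$.}
$\ $

\noindent
A \emph{forest} is a finite, possibly empty, sequence of plane rooted
trees. There are $\Cat_j$ forests with $j$ vertices. We write $|F|$
for the number of vertices of $F$, and $F=(F_1,\dots,F_m)$ when $F$
has $m$ trees and deleting the root of the $j$-th one leaves the
forest $F_j$. The forest of $d$ isolated vertices is denoted
$\bullet^d$.

\begin{definition}
For $R\in\cS$ put $P_\emptyset[R]=Q_\emptyset[R]=1$. For
$F=(F_1,\dots,F_m)$ put
\[
P_F[R]=\prod_{j=1}^m\Bigl(\sum_iz_i\,Q_{F_j}[R]\,p_i^R\Bigr),\qquad
Q_F[R]=\prod_{j=1}^m\Bigl(\sum_iq_i^R\,P_{F_j}[R]\,z_i\Bigr),
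\]
with the factors in increasing order of $j$. For $|F|+|G|=d\ge1$ put
\[
E_{F,G}[R]=\sum r(i_1,\dots,i_n)\sum_{j=1}^n
z_{i_1}\cdots z_{i_{j-1}}\bigl(P_F[R]\,z_{i_j}\,Q_G[R]\bigr)
z_{i_{j+1}}\cdots z_{i_n}.
\]
These operations only concatenate series, or insert series at given
positions in the monomials of $R$. Therefore
$E_{F,G}[R]=\sum_\pi E_{F,G}(\pi)R_\pi$, where $\pi$ runs over
partitions with $d+1$ blocks and the $E_{F,G}(\pi)$ are non-negative
integers independent of $R$ and $k$. This defines $E_{F,G}\in\fgt_d$.
\end{definition}

\begin{remark}\label{rem:ell}
We have $P_{\bullet^d}[R]=R^d$. Each star of degree $d$ arises exactly
once by inserting $d$ consecutive intervals just before a point of a
single block, namely of the block containing $n$. Thus
$E_{\bullet^d,\emptyset}=\ell_d$, and symmetrically
$E_{\emptyset,\bullet^d}=\ell_d$. To avoid this repetition we put
\[
\cP_d=\{(F,G)\mid|F|+|G|=d\}\setminus\{(\emptyset,\bullet^d)\}.
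\]
The Catalan recursion gives $|\cP_d|=\Cat_{d+1}-1$.
\end{remark}

\begin{proposition}\label{prop:E}
If $|F|+|G|=d\ge1$, then $E_{F,G}\in\fz_d$.
\end{proposition}

\begin{proof}
Fix $f\in\cG$ and $R\in\cS$, and put $R'=R\cdot f$ and $t=T_f(R')$.
Let $\theta,\theta'$ be the substitution homomorphisms with
$\theta(z_i)=z_it$ and $\theta'(z_i)=tz_i$. By \eqref{eq:slide},
$\theta'(X)t=t\theta(X)$ for every series $X$. Lemma \ref{lem:fe}.3
says that $R'=\theta(R)=\theta'(R)$, and hence
\[
p_i^{R'}=t\,\theta(p_i^R),\qquad q_i^{R'}=\theta'(q_i^R)\,t .
\]

\emph{Step 1. For every forest $H$ one has $P_H[R']=\theta(P_H[R])$
and $Q_H[R']=\theta'(Q_H[R])$.}
This follows by induction on $|H|$ from the identities
\begin{align*}
\sum_iz_i\,\theta'(X)\,p_i^{R'}&=\sum_iz_it\,\theta(X)\,\theta(p_i^R)
=\theta\Bigl(\sum_iz_iXp_i^R\Bigr),\\
\sum_iq_i^{R'}\,\theta(X)\,z_i&=\sum_i\theta'(q_i^R)\,\theta'(X)\,tz_i
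=\theta'\Bigl(\sum_iq_i^RXz_i\Bigr).
\end{align*}

\emph{Step 2. Write $E=E_{F,G}$. Over $\bC[\ee]/(\ee^2)$ one has}
\begin{equation}\label{eq:eps}
(R+\ee E[R])\cdot f=R'+\ee E[R'] .
\end{equation}
Consider the substitutions
\[
\delta(z_i)=z_i+\ee P_F[R]z_iQ_G[R],\quad
\delta'(z_i)=z_i+\ee P_F[R']z_iQ_G[R'],\quad
\Theta(z_i)=z_i\,\delta'(t).
\]
Then $\delta(R)=R+\ee E[R]$ and $\delta'(R')=R'+\ee E[R']$, while
$\Theta$ agrees with $\theta$ modulo $\ee$. By Step 1,
\begin{align*}
\Theta(\delta(z_i))
&=z_i\delta'(t)+\ee\,\theta(P_F[R])\,z_it\,\theta(Q_G[R])\\
&=z_i\delta'(t)+\ee\,P_F[R']\,z_i\,Q_G[R']\,t
=\delta'(z_i)\delta'(t)=\delta'(\theta(z_i)).
\end{align*}
So $\Theta\circ\delta=\delta'\circ\theta$. Apply this to $R$, and note
that $\delta'(t)=T_f(\delta'(R'))$. We get
\[
\delta'(R')=\delta(R)\bigl(z\,T_f(\delta'(R'))\bigr).
\]
The uniqueness in Lemma \ref{lem:fe}.3 now gives \eqref{eq:eps}.

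\emph{Step 3.} The coefficients of $\ee$ on the two sides of
\eqref{eq:eps} are the derivatives at $s=0$ of
$R\cdot(\exp(sE)*f)$ and of $R\cdot(f*\exp(sE))$. As $R$ is arbitrary,
$(E*f)(\pi)=(f*E)(\pi)$ for all $\pi$. Taking $f=\exp(s\ell_m)$ and
differentiating at $s=0$ gives $[E,\ell_m](\pi)=0$ for all $\pi$.
Since $[E,\ell_m]\in\fgt$, this bracket is zero.
\end{proof}

\subsection{Test partitions.}

\begin{notation}
For possibly empty non-crossing partitions $\pi,\rho$, let
$\langle\pi,\rho\rangle$ be the partition obtained from a block of
three points by inserting $\pi$ between the first two points and
$\rho$ between the last two. Let $\pi_\emptyset^\pm$ be empty, and for
$F=(F_1,\dots,F_m)$ put
\[
\pi_F^+=\langle\pi_{F_1}^-,\emptyset\rangle\diamond\dots\diamond
\langle\pi_{F_m}^-,\emptyset\rangle,\qquad
\pi_F^-=\langle\emptyset,\pi_{F_1}^+\rangle\diamond\dots\diamond
\langle\emptyset,\pi_{F_m}^+\rangle .
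\]
Put $\tau_{F,G}=\langle\pi_F^+,\pi_G^-\rangle$, and let $\iota_d$ be
the interval partition with $d+1$ blocks of size $3$. The
\emph{test partitions of degree $d$} are $\iota_d$ and the
$\tau_{F,G}$ with $(F,G)\in\cP_d$.

The nesting of the blocks of $\tau_{F,G}$ recovers $F$ and $G$, so
there are $\Cat_{d+1}$ test partitions of degree $d$. Exactly two of
them are stars: $\iota_d$ and $\tau_d:=\tau_{\bullet^d,\emptyset}$.
\end{notation}

\begin{lemma}\label{lem:dual}
For $(F,G),(F',G')\in\cP_d$, the value $E_{F,G}(\tau_{F',G'})$ is $1$
if $(F,G)=(F',G')$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
All blocks of a test partition have size $3$. By Remark
\ref{not:series}.2 we may therefore compute with series $R$ which are
homogeneous of degree $3$. For these, induction gives
$P_F[R]=R_{\pi_F^+}$ and $Q_G[R]=R_{\pi_G^-}$, with $R_\emptyset=1$.
So $E_{F,G}[R]$ is the sum of the $R_\pi$ over the three partitions
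\[
\pi_F^+\diamond\langle\pi_G^-,\emptyset\rangle,\qquad\tau_{F,G},\qquad
\langle\emptyset,\pi_F^+\rangle\diamond\pi_G^- .
\]
Note that $\pi_H^+=\pi_{H'}^-$ forces $H=H'=\bullet^j$ for some $j$.
Suppose the first of the three partitions equals $\tau_{F',G'}$. It is
then irreducible, so $F=\emptyset$, and then $G=\bullet^d$. This pair
is not in $\cP_d$. If the third equals $\tau_{F',G'}$, the same
reasoning gives $(F',G')=(\emptyset,\bullet^d)$, which is again
excluded.
\end{proof}

\section{An element of $\fn_d$ is determined by the test partitions}

\noindent
This section proves the following statement. Its hypothesis involves a
single bracket.

\begin{proposition}\label{prop:upper}
Let $d\ge1$ and $m\ge d+2$. Let $a\in\fgt_d$ be non-zero, with
$[a,\ell_m]\in\bC\ell_{d+m}$ and $a(\tau_d)=a(\iota_d)=0$. Then $a$ is
non-zero on some test partition, and also on some reducible partition.
\end{proposition}

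We fix $d,m,a$ as in the proposition for the rest of the section. By
Lemma \ref{lem:bracket} there is a constant $c$ such that
\begin{equation}\label{eq:main}
\sum_Da(\pi\setminus D)-\sum_Sa(\pi/S)=
\begin{cases}c,&\text{if $\pi$ is a star,}\\0,&\text{otherwise,}\end{cases}
\end{equation}
for every $\pi$ with $d+m+1$ blocks.

\subsection{Runs and shapes.}

\begin{notrem}
$1^o$ We view a partition with at least two blocks as drawn on the
circle. A \emph{gap} is the space between two cyclically consecutive
points, and the gap from $n$ to $1$ is the \emph{root}. Which sets are
deletions or mergers does not depend on the position of the root. When
an arc is deleted, the gaps inside it and at its two ends become one
gap, which is the root if one of them was. This description of
\eqref{eq:main} is invariant under reflection of the circle.

$2^o$ A \emph{run} is a maximal arc contained in one block. It is
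\emph{short} if it has one point and \emph{long} otherwise. A leaf is
a block with just one run, so we may speak of short and long leaves. A
partition is irreducible exactly when its root is inside a run.

$3^o$ Two partitions have the same \emph{shape} if they differ only in
the lengths of their long runs and, when the root is inside a run, in
its position inside that run. Every star of degree $d$ with only long
leaves has the shape of $\tau_d$ or of $\iota_d$.

$4^o$ A block $V$ \emph{separates} two other blocks if they lie in
different components of the circle with the points of $V$ removed.
\emph{No block separates two members of a merger $S$.} Indeed, such a
block would cross the union of $S$ if it were not in $S$, and it would
fail to be an arc of that union if it were in $S$.
\end{notrem}

\begin{lemma}\label{lem:shape}
Let $\sigma$ have degree $d$.

$1^o$ The value $a(\sigma)$ depends only on the shape of $\sigma$.

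$2^o$ If some block of $\sigma$ has two long runs, then $a(\sigma)=0$.

$3^o$ If $\sigma$ has no short run, then $a(\sigma)=0$. Moreover $c=0$.
\end{lemma}

\begin{proof}
$1^o$ Let $X$ be a long run, contained in the block $V$. Choose a gap
inside $X$, taking the root if the root is inside $X$. Form $\pi$ by
inserting into this gap $j\ge m$ new points, grouped into $m$ leaves.
If the gap was the root, take any of the $j+1$ resulting gaps as the
root of $\pi$.

In $\pi$, the block $V$ separates the new leaves from the $d$ other
old blocks. So $V$ is not a leaf and $\pi$ is not a star. There are
only $d+1<m$ old blocks, so every deletion and every merger contains a
new leaf. Hence the only deletion consists of the new leaves, and the
only merger consists of these together with $V$. Equation
\eqref{eq:main} thus says that $a(\sigma)$ is unchanged when $X$ is
lengthened by $j\ge m$ points, shared in any way between the two sides
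of the root if the root is in $X$. Two partitions of the same shape
can be lengthened in this manner to one and the same partition.

$2^o$ Let $X,X'$ be distinct long runs of a block $V$. By $1^o$ we may
assume $|X|=m+1$. Form $\pi$ by cutting the cyclically ordered set $V$
at the $m$ gaps inside $X$ and at one gap inside $X'$. This replaces
$V$ by $m-1$ consecutive singletons and two blocks $V',V''$ which
flank them. Each of $V',V''$ contains an endpoint of $X$ and a part of
$X'$, and so is not a leaf. Each of the $d$ remaining blocks is
separated from the new singletons by $V'$ or by $V''$.

Consequently $\pi$ is not a star and does not have $m$ consecutive
leaves. A merger has $m+1>d+2$ members, so it contains a new
singleton. It must then consist of the $m+1$ pieces of $V$. Equation
\eqref{eq:main} reads $-a(\sigma)=0$.

$3^o$ If $\sigma$ has no short run and $2^o$ does not apply, then
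$\sigma$ is a star with long leaves. So $a(\sigma)=0$, by $1^o$ and
the hypothesis $a(\tau_d)=a(\iota_d)=0$. Now take for $\pi$ a star
with long leaves. No partition on the left of \eqref{eq:main} has a
short run, and therefore $c=0$.
\end{proof}

\subsection{A minimal partition in the support of $a$.}

\begin{notrem}
$1^o$ Define the \emph{weight} of a partition as
\[
(\text{number of short runs})+(\text{number of blocks with no long run}).
\]
It does not depend on the root, and neither summand can increase under
a deletion or a merger. Among the partitions on which $a$ is non-zero,
fix one of least weight and call it $\sigma$. By Lemma
\ref{lem:shape}, $\sigma$ has a short run, and each of its blocks has
at most one long run.

$2^o$ Call a run of $\sigma$ \emph{essential} if it is not a long
leaf. Let $X$ be an essential run and let $Y$ be the next one around
the circle, with $Y=X$ if there is only one. Between them lie $p$ long
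leaves, where $0\le p\le d$:
\[
X,\ L_1,\dots,L_p,\ Y .
\]
We call the part of the circle from the last point of $X$ to the first
point of $Y$ a \emph{slot}. Put $L_0=X$ and $L_{p+1}=Y$.

For $0\le i\le p$, let $\Red_i$ be the value of $a$ on the reducible
partition obtained from $\sigma$ by moving the root to the gap leading
from $L_i$ to $L_{i+1}$. For $0\le i\le p+1$, let $\Irr_i$ be the
value of $a$ on an irreducible partition obtained by moving the root
inside $L_i$. If $L_i$ is short, put $\Irr_i=0$.
\end{notrem}

\begin{lemma}\label{lem:slot}
For every slot of $\sigma$ the following hold.

$1^o$ If $Y$ is short, then $\Red_i=\Irr_i$ for $0\le i\le p$.

$2^o$ If $X$ is short, then $\Red_i=\Irr_{i+1}$ for $0\le i\le p$.

$3^o$ The runs $X$ and $Y$ are not both short.
\end{lemma}

\begin{proof}
Suppose $Y$ is short. Form $\pi$ by inserting $m$ more long leaves
into the slot, which now reads $X,K_1,\dots,K_{m+p},Y$. The root of
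$\pi$ will be chosen later. The weight of $\pi$ equals that of
$\sigma$. So a term of \eqref{eq:main} vanishes if its deletion or
merger lowers the weight. It also vanishes if a block with two long
runs is produced. We list the remaining terms.

\emph{Deletions.} Deleting a short leaf lowers the weight. A string of
consecutive long leaves cannot pass through $X$ or $Y$, and there are
fewer than $m$ leaves outside the slot. This leaves
\[
D_i=\{K_{i+1},\dots,K_{i+m}\},\qquad0\le i\le p .
\]

\emph{Mergers.} A merger $S$ omits only $d$ blocks of $\pi$, so it
contains some $K_j$. Its union $U$ therefore has a long run. If a
member of $S$ had no long run, the weight would drop. Thus each of the
$m+1$ members has exactly one long run. These long runs must all lie
in a single run of $U$. That run of $U$ contains no short run of
$\pi$, since otherwise the weight would drop. Hence the $m+1$ long
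runs are consecutive in $\pi$.

Consider one of them other than the first and the last, and let
$V\in S$ be its block. The run is immediately preceded and followed by
points of $U\setminus V$. Since $V$ is an arc of $U$, the run is all
of $V$, and so it is a long leaf. It follows that the string of $m+1$
long runs lies within $X,K_1,\dots,K_{m+p}$. This leaves
\[
S_i=\{K_i,\dots,K_{i+m}\},\qquad1\le i\le p,
\]
and, only if $X$ is long, the merger $S_0$ of the block containing $X$
with $K_1,\dots,K_m$.

All the sets listed are indeed deletions or mergers. Each of them
gives back $\sigma$, up to the lengths of long runs and the position
of the root.

To prove $1^o$, put the root of $\pi$ inside $K_j$, where
$1\le j\le p+1$. Note that $j\le m$. For $i\ge j$, both $D_i$ and
$S_i$ give the value $\Irr_j$, and these terms cancel. For $i<j$, both
contain $K_j$, and they give $\Red_i$ and $\Irr_i$ respectively. When
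$X$ is short, the absence of $S_0$ agrees with the convention
$\Irr_0=0$. Since $c=0$, equation \eqref{eq:main} becomes
\[
\sum_{i=0}^{j-1}(\Red_i-\Irr_i)=0,\qquad1\le j\le p+1 .
\]
This proves $1^o$, and $2^o$ is its mirror image.

For $3^o$, suppose $X$ and $Y$ are both short. Then $1^o$ and $2^o$
give $0=\Irr_0=\Red_0=\Irr_1=\dots=\Red_p$. As $a(\sigma)\ne0$, the
root of $\sigma$ is not in the slot. Give $\pi$ that same root. The
$p+1$ deletions and $p$ mergers listed above then all give the shape
of $\sigma$. So \eqref{eq:main} says that
$(p+1)a(\sigma)-p\,a(\sigma)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
\emph{Step 1. The runs of $\sigma$.} By Lemma \ref{lem:slot}.3,
$\sigma$ has at least as many long essential runs as short runs. On
the other hand, distinct long essential runs lie in distinct blocks.
Each of these blocks has a further run, which must be short. So the
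two numbers are equal, and we conclude:
\begin{itemize}
\item[(i)] short and long essential runs alternate around the circle;
\item[(ii)] every block is a long leaf, or consists of one short run
and one long run.
\end{itemize}

\emph{Step 2. Moving the root.} The root of $\sigma$ lies in a slot or
inside a long essential run. By (i), every slot has exactly one short
end. Hence $a(\sigma)$ is one side of one of the equalities in Lemma
\ref{lem:slot}.1 or \ref{lem:slot}.2. It follows that $a$ is non-zero
on a reducible rotation of $\sigma$ and on an irreducible one. This
proves the assertion about reducible partitions, and lets us assume
that $\sigma$ is irreducible.

\emph{Step 3. The shape of $\sigma$.} By Lemma \ref{lem:shape}.1 and
(ii), we may assume that all blocks have three points. Every block
other than the block $V_0\ni1,n$ is then an interval, or has a short
run followed by a long one, or has a long run followed by a short one.

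Let $J\subseteq\{2,\dots,n-1\}$ be an interval which is a union of
blocks. We claim that $\sigma_J$ has the form $\pi_F^+$ if the first
essential run in $J$ is short, and the form $\pi_F^-$ if it is long.
(If there is none, then $\sigma_J$ has both forms.) Suppose the first
essential run is short. By (ii), every irreducible component of
$\sigma_J$ contains an even number of essential runs. So by (i), every
component which is not a single leaf begins with a short run. It
therefore equals $\langle\rho,\emptyset\rangle$, where the first
essential run of $\rho$, if any, is long. By induction on $|J|$,
$\rho$ has the form $\pi_H^-$. A single leaf is
$\langle\emptyset,\emptyset\rangle$. Thus $\sigma_J$ has the form
$\pi_F^+$. The other case is symmetric.

If $V_0$ is not a leaf, then $V_0=\{1,j,n\}$, with essential runs
$\{n,1\}$ and $\{j\}$. By (i) and the claim,
$\sigma=\langle\pi_F^+,\pi_G^-\rangle$ for some $F,G$. If $V_0$ is a
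leaf, the claim applied to its complement shows that $\sigma$ has the
shape of some $\tau_{F,\emptyset}$ or $\tau_{\emptyset,G}$. The pair
$(\emptyset,\bullet^d)$ does not occur, because $\sigma$ has a short
run. In all cases $a$ is non-zero on a test partition.
\end{proof}

\section{Description of the normalizer}

\begin{theorem}\label{thm:Lie}
Let $d\ge1$. The $E_{F,G}$ with $(F,G)\in\cP_d$ form a basis of
$\fz_d$, and $\fn_d=\fz_d\oplus\bC v_d$. Evaluation on the test
partitions of degree $d$ is an isomorphism from $\fn_d$ onto
$\bC^{\Cat_{d+1}}$.
\end{theorem}

\begin{proof}
Evaluation is injective on $\fn_d$, by Proposition \ref{prop:upper}.
We have $E_{F,G}\in\fz_d$ by Proposition \ref{prop:E}. By (K3), $v_d$
is the leading term of $u_\alpha$ for $\alpha(w)=w+w^{d+1}$. So
$v_d\in\fn_d$, by Theorem \ref{thm:U} and Lemma \ref{lem:Lie}.

The difference $\ell_d-v_d$ is the indicator of the interval
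partitions of degree $d$. It vanishes on every $\tau_{F,G}$ and equals
$1$ on $\iota_d$. With Lemma \ref{lem:dual}, this shows that the
$E_{F,G}$ and $\ell_d-v_d$ evaluate to a basis of
$\bC^{\Cat_{d+1}}$. They therefore form a basis of $\fn_d$, and we may
replace $\ell_d-v_d$ by $v_d$ because
$\ell_d=E_{\bullet^d,\emptyset}$.

It remains to see that $\fz_d\ne\fn_d$. In \eqref{eq:bracket} with
$m=1$ and $\pi=\tau_{d+1}$, a reducible partition arises only by
deleting the block containing $1$. Hence
$[\ell_d-v_d,\ell_1](\tau_{d+1})=1$.
\end{proof}

The next lemma will be used twice to pass from Lie algebras to groups.

\begin{lemma}\label{lem:lead}
Let $\cH$ be a subgroup of $\Gt$ containing $\cU$. If the leading term
of every element of $\cH\setminus\{e\}$ is a multiple of some $v_d$,
then $\cH=\cU$.
\end{lemma}

\begin{proof}
Given $g\in\cH$, define $\alpha\in\bD$ by $\alpha_{d+1}=g(\tau_d)$, so
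that $g$ and $u_\alpha$ agree on all the $\tau_d$. Write
$g=u_\alpha*g'$ with $g'\in\cH$. If $g'\ne e$, its leading term is
$cv_d$ for some $d$ and some $c\ne0$. Then
$g(\tau_d)=u_\alpha(\tau_d)+c$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:N}
Let $\cN$ and $\cZ$ be the normalizer and the centralizer of $\cG$ in
$\Gt$.

$1^o$ One has $\cN\cap\Gcc=\cU$.

$2^o$ The elements of $\cZ$ are the functions
$\exp\bigl(\sum_{d\ge1}\sum_{(F,G)\in\cP_d}c_{F,G}E_{F,G}\bigr)$, with
arbitrary and uniquely determined $c_{F,G}\in\bC$.

$3^o$ One has $\cN=\cZ\rtimes\cU$. In particular, the automorphisms of
$\cG$ induced by conjugation in $\Gt$ are exactly the maps
$T_f\mapsto T_f\circ\alpha$ with $\alpha\in\bD$.

$4^o$ Every assignment of complex numbers to the test partitions
extends to a unique element of $\cN$.
\end{theorem}

\begin{proof}
$1^o$ Let $a\in\fn_d$ be the leading term of an element of
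$\cN\cap\Gcc$. Then $a-a(\tau_d)v_d$ vanishes on $\tau_d$ and on all
reducible partitions, including $\iota_d$. It is zero by Proposition
\ref{prop:upper}. Now apply Lemma \ref{lem:lead}.

$2^o$ This follows from Lemma \ref{lem:Lie} and Theorem \ref{thm:Lie}.

$3^o$ Write $g\in\cN$ as $\exp(x+v)$, with $x\in\prod_d\fz_d$ and
$v\in\prod_d\bC v_d$. The operators $\ad(x+v)$ and $\ad v$ preserve
$\fg$ and agree on it. Hence $g*\exp(-v)\in\cZ$. Next,
$v(\pi,\sigma)=0$ whenever $\pi$ is reducible and $\sigma$ is
irreducible. Every chain from a reducible partition to $1_n$ contains
such a step, so $\exp v\in\Gcc$. By $1^o$, $\exp v\in\cU$. Thus
$\cN=\cZ*\cU$. The centralizer is normal in the normalizer, and
$\cZ\cap\cU=\{e\}$ follows from \eqref{eq:conj} with $T_f(w)=1+w$.

$4^o$ Let $g=\exp(a_1+a_2+\cdots)$ with $a_d\in\fn_d$. For $\tau$ of
degree $d$, the difference $g(\tau)-a_d(\tau)$ depends only on
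$a_1,\dots,a_{d-1}$. By Theorem \ref{thm:Lie}, prescribed values on
the test partitions are attained for exactly one choice of
$a_1,a_2,\dots$
\end{proof}

\section{An application: all the cumulants which satisfy the product formula}

\noindent
For $R,R'\in\cS$, let $R\boxast R'$ be their boxed convolution
\cite[Lecture 17]{NS}. Its coefficient on a monomial of length $n$ is
the sum, over $\pi\in NC(n)$, of the product of the coefficients of
that monomial in $R_\pi$ and in $R'_{\Kr(\pi)}$. We first find the
$g\in\Gt$ such that
\begin{equation}\label{eq:hom}
(R\boxast R')\cdot g=(R\cdot g)\boxast(R'\cdot g).
\end{equation}

\subsection{The group $\cU$ acts by automorphisms of $\boxast$.}

\begin{lemma}\label{lem:sub}
For $R,R'\in\cS$, the system
\begin{equation}\label{eq:sys}
A_i=q_i^R(B)\,z_i,\qquad B_i=z_i\,p_i^{R'}(A)\qquad(1\le i\le k)
\end{equation}
has a unique solution $A,B\in\cS^k$, and $R\boxast R'=R(B)=R'(A)$.
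\end{lemma}

\begin{proof}
The system determines $A$ and $B$ by induction on the length of
monomials. To solve it, index the terms of $R\boxast R'$ by a monomial
and a partition $\pi$. Let $B_i$ be the sum of the terms whose
monomial begins with $z_i$ and which have $\{1\}\in\pi$, with the
coefficient of $R$ attached to this singleton omitted. Let $A_i$ be
the sum of the terms whose monomial ends with $z_i$ and which have
$\{n\}\in\Kr(\pi)$, with the coefficient of $R'$ attached to this
singleton omitted.

The decomposition (K2) gives $R\boxast R'=R(B)$. In it, $\pi$ is
irreducible exactly when the last interval is one point, and this
gives $A_i=q_i^R(B)z_i$. The decomposition (K1) gives
$R\boxast R'=R'(A)$. In it, $\{1\}\in\pi$ exactly when the first
component is one point, and this gives $B_i=z_ip_i^{R'}(A)$.
\end{proof}

\begin{proposition}\label{prop:aut}
Equation \eqref{eq:hom} holds for all $g\in\cU$ and $R,R'\in\cS$.
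\end{proposition}

\begin{proof}
Put $Y=R\cdot u_\alpha$, $Y'=R'\cdot u_\alpha$, $Z=Y\boxast Y'$ and
$c=\widehat\alpha(Z)$. Let $A,B$ solve \eqref{eq:sys} for the pair
$Y,Y'$, so that $Y(B)=Y'(A)=Z$. From \eqref{eq:feu} we read off
\[
q_i^Y=q_i^R(z\,\widehat\alpha(Y)),\qquad
p_i^{Y'}=p_i^{R'}(\widehat\alpha(Y')\,z).
\]
Hence $A_i=q_i^R(Bc)z_i$ and $B_i=z_ip_i^{R'}(cA)$. Multiplying on the
right by $c$ and using \eqref{eq:slide}, we obtain
\[
A_ic=q_i^R(Bc)\,(z_ic),\qquad B_ic=(z_ic)\,p_i^{R'}(Ac).
\]
This is the system \eqref{eq:sys} for $R,R'$, with $zc$ in place of
$z$. Its solution is again unique, so it is obtained by substituting
$zc$ into the solution of \eqref{eq:sys}. Therefore
$(R\boxast R')(zc)=R(Bc)$. On the other hand, substituting $B$ into
$\alpha(Y)=R(z\widehat\alpha(Y))$ gives $\alpha(Z)=R(Bc)$. Thus
$\alpha(Z)=(R\boxast R')(z\widehat\alpha(Z))$, and Lemma
\ref{lem:fe}.1 yields $Z=(R\boxast R')\cdot u_\alpha$.
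\end{proof}

\subsection{No other element of $\Gt$ does.}

\begin{lemma}\label{lem:one}
Let $g\in\Gt$. Equation \eqref{eq:hom} holds for all $k$, all
$R\in\cS$ and all $R'=\gamma(z_1+\dots+z_k)$ with
$\gamma\in w\bC[[w]]$ if and only if
\begin{equation}\label{eq:N0}
g\in\cN\quad\text{and}\quad g(0_n)=0\ \text{ for all }n\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
On either side of \eqref{eq:hom}, the coefficient of a monomial of
length $n$ is a polynomial in the $\gamma_j$, homogeneous of degree
$n$ when $\gamma_j$ is given degree $j$. By scaling and continuity it
suffices to consider $\gamma\in\bD$.

Let $\gamma\cdot g\in\bD$ denote the action in one variable. We have
$R\boxast R'=R\cdot f_\gamma$ and
$R'\cdot g=(\gamma\cdot g)(z_1+\dots+z_k)$. So the condition to be
examined is
\begin{equation}\label{eq:inter}
g^{-1}*f_\gamma*g=f_{\gamma\cdot g}\qquad\text{for all }\gamma\in\bD .
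\end{equation}
Note that $w\cdot g=\sum_ng(0_n)w^n$, and in particular
$w\cdot f_\gamma=\gamma$. If \eqref{eq:inter} holds, then $g\in\cN$ by
Lemma \ref{lem:Lie}, and the case $\gamma=w$ gives $w\cdot g=w$. This
is \eqref{eq:N0}. Conversely, assume \eqref{eq:N0}. Then
$f_\gamma*g=g*f_{\gamma'}$ for some $\gamma'\in\bD$. Letting both
sides act on $w$ gives $\gamma\cdot g=\gamma'$.
\end{proof}

\begin{proposition}\label{prop:only}
If $g\in\Gt$ satisfies \eqref{eq:hom} for all $k$ and all
$R,R'\in\cS$, then $g\in\cU$.
\end{proposition}

\begin{proof}
Such $g$ form a group, which contains $\cU$. Let $g\ne e$ belong to it,
with leading term $a$ of degree $d$. By Lemma \ref{lem:lead} it is
enough to show that $a\in\bC v_d$. Lemma \ref{lem:one} gives
$a\in\fn_d$ and $a(0_{d+1})=0$.

Let $\sigma\in NC(n)$ be a test partition of degree $d$ which is not a
star. We show that $a(\sigma)=0$. With indices modulo $n$, $\sigma$
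has a block $\{i,i+1,j\}$ with $j\notin\{i-1,i+2\}$. Let $\pi$ be
obtained from $\sigma$ by splitting this block into $\{i\}$ and
$\{i+1,j\}$. Let $\pi'$ consist of the block $\{i,j\}$ and singletons.
Then $\sigma$ is the join of $\pi$ and $\pi'$, and
$\pi'_W=\Kr(\pi_W)$ for all $W\in\sigma$. We take
\[
R=\sum_{V\in\pi}z_V,\qquad R'=\sum_{V\in\pi'}z_V
\]
and compare the coefficients of $z_1\cdots z_n$ in \eqref{eq:hom}.

On the left we get the sum of $g(\sigma')$ over those
$\sigma'\ge\pi,\pi'$ for which $\pi'_W=\Kr(\pi_W)$ for all
$W\in\sigma'$. Such a $\sigma'$ satisfies $\sigma'\ge\sigma$ and
$n+|\sigma'|=|\pi|+|\pi'|=n+d+1$. So $\sigma'=\sigma$, and the left
side is $a(\sigma)$. On the right we get
\[
\sum_{\rho\ge\pi,\ \Kr(\rho)\ge\pi'}g(\pi,\rho)\,g(\pi',\Kr(\rho)).
\]
By semi-multiplicativity, each term is a product of values of $g$
whose degrees add up to
$(|\pi|-|\rho|)+(|\pi'|-|\Kr(\rho)|)=d$. Since $g$ vanishes in degrees
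$1,\dots,d-1$, a non-zero term has exactly one factor of positive
degree. In particular $\Kr(\rho)=\pi'$ or $\rho=\pi$.

If $\Kr(\rho)=\pi'$, then $\rho$ consists of the arcs
$\{i+1,\dots,j\}$ and $\{j+1,\dots,i\}$. Both are split by $\pi$. If
$\rho=\pi$, then $\Kr(\rho)$ has a block containing $i-1,i,j$ and a
block containing $i+1,j-1$. These two blocks are distinct, because
$\{i+1,j\}\in\pi$, and both are split by $\pi'$. In either case there
are two factors of positive degree, and the term vanishes. Hence
$a(\sigma)=0$.

The functions $\ell_d$ and $v_d$ also vanish on the test partitions
which are not stars. On $(\tau_d,\iota_d)$ they take the values
$(1,1)$ and $(1,0)$. By Theorem \ref{thm:Lie}, $a=c\ell_d+c'v_d$ for
some $c,c'$. Finally $c=a(0_{d+1})=0$.
\end{proof}

\subsection{The classification.}
$\ $

\noindent
Let $\zeta=f_\omega$ be the function identically equal to $1$. The
$\zeta$-cumulants are the free cumulants.

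\begin{theorem}\label{thm:prod}
Let $h\in\Gt$, and let $(\lambda_n)_{n\ge1}$ be the $h$-cumulants
defined by \eqref{eq:cum}.

$1^o$ The product formula \eqref{eq:prod} holds for all $n$ and all
freely independent $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ if and
only if $h$ is one of the functions $h_\alpha$ in \eqref{eq:h}.

$2^o$ The formula holds for all such families with $y_1=\dots=y_n$ if
and only if $g=\zeta*h^{-1}$ satisfies \eqref{eq:N0}.
\end{theorem}

\begin{proof}
Any two series $R,R'\in\cS$ are the series of free cumulants of two
freely independent $k$-tuples $(x_i)$ and $(y_i)$, in a suitable free
product. For any two such tuples, the series of free cumulants of
$(x_iy_i)$ is $R\boxast R'$; see
\cite[Theorem 14.4 and Lectures 16--17]{NS}. A tuple whose series of
free cumulants is $R$ has moment series $R\cdot\zeta$. Its series of
$h$-cumulants is therefore $R\cdot g$, with $g=\zeta*h^{-1}$.

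So the product formula is equivalent to \eqref{eq:hom} for all
$k,R,R'$. By Propositions \ref{prop:aut} and \ref{prop:only}, this
means $h\in\cU*\zeta$. By Lemma \ref{lem:fe}.2,
\[
\cU*\zeta=\cU*u_\omega*b_\omega=\cU*b_\omega=\{h_\alpha\mid\alpha\in\bD\},
\]
which proves $1^o$. The tuples $(y,\dots,y)$ correspond to the series
$R'=\gamma(z_1+\dots+z_k)$, so $2^o$ follows from Lemma \ref{lem:one}.
\end{proof}

\begin{remark}
$1^o$ Write $g=\exp(a_1+a_2+\cdots)\in\cN$. Given
$a_1,\dots,a_{d-1}$, the condition $g(0_{d+1})=0$ is one affine
equation on $a_d\in\fn_d$. It is non-trivial because
$\ell_d(0_{d+1})=1$. So the family in Theorem \ref{thm:prod}.2 has
$\Cat_{d+1}-1$ parameters in degree $d$, while the family in Theorem
\ref{thm:prod}.1 has one.

$2^o$ The passage from $h_\alpha$-cumulants to $h_\beta$-cumulants is
given by $h_\alpha*h_\beta^{-1}=u_{\alpha\circ\beta\inv}$, whose values
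are explicit in \eqref{eq:u}. This extends the formula of
\cite[Corollary 9.5]{CENPW} relating $s$-Boolean and $t$-Boolean
cumulants.
\end{remark}

\begin{example}
\emph{(Monotone cumulants.)} The monotone cumulants $\rho_n$ of Hasebe
and Saigo \cite{HS} are the $h$-cumulants for the following $h$: the
value $h(\pi)$ is the proportion of the total orders on the blocks of
$\pi$ in which every block precedes those nested inside it. Let
$\lambda_n$ be the $h_\alpha$-cumulants for $\alpha(w)=-\log(1-w)$,
that is, for $\alpha_n=1/n$.

Suppose that at most one pair of successive points of a block of $\pi$
has other blocks between them, say $m$ blocks. Then
$h(\pi)=1/(m+1)=h_\alpha(\pi)$. For $n\le5$ this covers all partitions
except
\[
\pi_1=\{\{1,5\},\{2,4\},\{3\}\}\quad\text{and}\quad
\pi_2=\{\{1,3,5\},\{2\},\{4\}\}.
\]
On these two, $h$ has the values $1/6$ and $1/3$, while $h_\alpha$ has
the value $1/4$. Therefore
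\[
\rho_n=\lambda_n\quad(n\le4),\qquad
\rho_5=\lambda_5+\tfrac1{12}(\lambda_{\pi_1}-\lambda_{\pi_2}).
\]
By Theorem \ref{thm:prod}, monotone cumulants satisfy \eqref{eq:prod}
for $n\le4$.

For $n=5$, take free $x,y$ with $\varphi(x)=\varphi(y)=1$, and write
$\lambda_n(x)$ for $\lambda_n(x,\dots,x)$. The product formula gives
\[
\lambda_2(xy)=\lambda_2(x)+\lambda_2(y),\qquad
\lambda_3(xy)=\lambda_3(x)+\lambda_3(y)+3\lambda_2(x)\lambda_2(y).
\]
Put $\Delta=\frac1{12}(\lambda_2^2-\lambda_3)$. Since $\lambda_5$
satisfies \eqref{eq:prod}, we find
\[
\rho_5(xy)-\sum_{\pi\in NC(5)}\rho_\pi(x)\rho_{\Kr(\pi)}(y)
=\Delta(xy)-\Delta(x)-\Delta(y)=-\tfrac1{12}\,\rho_2(x)\rho_2(y).
\]
This agrees with the value found by computer in the appendix of
\cite{CENPW}. We do not address the question, raised there, of a
closed formula for this difference for general $n$.
\end{example}

\begin{thebibliography}{99}

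\bibitem{AH} O. Arizmendi, T. Hasebe,
\emph{Free subordination and Belinschi--Nica semigroup},
Complex Anal. Oper. Theory 10 (2016); arXiv:1408.5983.

\bibitem{BN1} S. T. Belinschi, A. Nica,
\emph{$\eta$-series and a Boolean Bercovici--Pata bijection for
bounded $k$-tuples}, Adv. Math. 217 (2008); arXiv:math/0608622.

\bibitem{BN2} S. T. Belinschi, A. Nica,
\emph{On a remarkable semigroup of homomorphisms with respect to free
multiplicative convolution}, Indiana Univ. Math. J. 57 (2008);
arXiv:math/0703295.

\bibitem{BN3} S. T. Belinschi, A. Nica,
\emph{Free Brownian motion and evolution towards $\boxplus$-infinite
divisibility for $k$-tuples}, Internat. J. Math. 20 (2009);
arXiv:0711.3787.

\bibitem{Bi} P. Biane, \emph{Processes with free increments},
Math. Z. 227 (1998), 143--174.

\bibitem{BW} M. Bo\.zejko, J. Wysocza\'nski,
\emph{Remarks on $t$-transformations of measures and convolutions},
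Ann. Inst. H. Poincar\'e Probab. Statist. 37 (2001), 737--761.

\bibitem{CENPW} A. Celestino, K. Ebrahimi-Fard, A. Nica, D. Perales,
L. Witzman, \emph{Multiplicative and semi-multiplicative functions on
non-crossing partitions, and relations to cumulants},
Adv. in Appl. Math. 145 (2023); arXiv:2106.16072.

\bibitem{HS} T. Hasebe, H. Saigo,
\emph{Joint cumulants for natural independence},
Electron. Commun. Probab. 16 (2011); arXiv:1005.3900.

\bibitem{JV} M. Josuat-Verg\`es,
\emph{$\Delta$-cumulants in terms of moments}, arXiv:1702.02374.

\bibitem{Ma} D. Manchon,
\emph{Hopf algebras, from basics to applications to renormalization},
arXiv:math/0408405.

\bibitem{NS97} A. Nica, R. Speicher,
\emph{A ``Fourier transform'' for multiplicative functions on
non-crossing partitions}, J. Algebraic Combin. 6 (1997), 141--160.

\bibitem{NS} A. Nica, R. Speicher,
\emph{Lectures on the combinatorics of free probability},
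London Math. Soc. Lecture Note Ser. 335, Cambridge University Press,
2006.

\bibitem{Sp} R. Speicher,
\emph{Multiplicative functions on the lattice of non-crossing
partitions and free convolution}, Math. Ann. 298 (1994), 611--628.

\bibitem{Yo} H. Yoshida,
\emph{The weight function on non-crossing partitions for the
$\Delta$-convolution}, Math. Z. 245 (2003), 105--121.

\end{thebibliography}

\end{document}
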